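# CRITICAL THRESHOLDS IN MULTI-DIMENSIONAL EULER-POISSON EQUATIONS WITHOUT SYMMETRY

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Sharp critical thresholds for the pressureless Euler-Poisson equations are known for one-dimensional and for radial flows, where the dynamics reduces to ordinary differential equations. We prove that the full repulsive system in $\mathbb R^n$, $n\ge3$, has a sharp threshold among data with no symmetry. A whole neighborhood of each nondegenerate critical radial datum is divided in two by a Lipschitz hypersurface. Strictly above it the solution is globally smooth. On it and below it the density blows up in finite time. We determine this hypersurface to first order and show that it has a corner at the radial datum.

The main step is an estimate for the flow map which remains uniform as the density becomes unbounded. It also shows that transversal shell crossing is stable under non-radial perturbations, for both repulsive and attractive forces.

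**AMS subject classification:** Primary 35Q35; Secondary 35B30, 35B44.

**Key Words:** Euler-Poisson equations, critical threshold, non-isotropic flow, shell crossing, global existence.

**Contents.** 1. Introduction. 2. The flow map and its indicator function. 3. Critical thresholds – multi-D model without symmetry. 4. Uniform regularity of the flow map. 5. Appendix.

## 1. INTRODUCTION

The pressureless Euler-Poisson equations

$$\rho_t+\nabla\cdot(\rho u)=0,\qquad u_t+u\cdot\nabla u=kE,\qquad x\in\mathbb R^n, \tag{1.1}$$

$$E=K*\rho,\qquad K(x)=\frac{x}{|S|\,|x|^n},\qquad S:=\mathbb S^{n-1}, \tag{1.2}$$

govern a cloud of cold charged particles when $k>0$, and self-gravitating dust when $k<0$.

Engelberg, Liu and Tadmor [8] discovered that global regularity for this system is decided by a critical threshold. In one dimension, with $k>0$, the solution is global if and only if $u_0'>-\sqrt{2k\rho_0}$. They also found thresholds for radial outflows, and left the non-isotropic problem open. Necessary and sufficient conditions for radial data were obtained by Masaki [14] and by Wei, Tadmor and Bae [21]. See also Tan [19] and the complete radial classification of Bhatnagar and Liu [2]. For radial flows with a background charge, see [5, 18].

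Much less is known without symmetry. Sharp thresholds are available for the restricted model, from which the nonlocal forcing has been removed [12]. For the full system there are one-sided results: breakdown under attractive forcing [6], and global existence for small densities carried by an expanding velocity [3]. Small irrotational global solutions of the pressureless ion model were recently constructed in [9]. The first crossing of particle paths was analyzed by perturbation series for nearly planar gravitating flows in [17], and for generic force-free flows in [7]. To our knowledge, no earlier result identifies the boundary between global regularity and breakdown for (1.1)-(1.2) in an open set of multi-dimensional data.

We obtain such a result here. Let $\bar d$ be a radial datum which lies on the radial threshold in a nondegenerate way, and let $d_1$ be a radial direction pointing to the subcritical side. For every small perturbation $p$, of any shape and with any vorticity, and for every small $\lambda$, we prove that

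$$\text{the solution with data }\ \bar d+p+\lambda d_1\ \text{ is global}\iff\lambda>\Lambda(p),$$

where $\Lambda$ is a Lipschitz functional.

This does not follow from continuous dependence on the data. As the threshold is approached, matter is compressed into an arbitrarily thin layer, and $\rho$, $\nabla u$ and $\nabla E$ have no uniform bound. In the radial case Newton's shell theorem makes this harmless. A thin charged layer without symmetry can buckle, at a rate which grows like the square root of the frequency. We show that the layer stays thin for so short a time that only finitely many derivatives are lost.

Several of our tools come from elsewhere. The treatment of the flow map as an ODE in Hölder spaces follows the particle-trajectory method of [13]. Describing blow-up by a smooth but degenerating change of variables is the viewpoint of Alinhac [1]. Our energy weight is modeled on those used for effectively hyperbolic equations by Oleinik [16], Ivrii, Melrose [15] and Nishitani. The layer estimates combine a form of Boutet de Monvel's Poisson operators [4] with Glaeser's inequality [10].

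Our results are local in the space of data, although the reference datum need not be small. We do not treat $n=2$, a nonzero background, or parts of the radial threshold which are degenerate or are attained only as $t\to\infty$.

Section 2 sets up the Lagrangian formulation and describes the radial reference flows. Section 3 states the uniform estimate and derives from it our main result, Theorem 3.4. The estimate is proved in Section 4, except for a lemma on layer potentials, which is proved in the Appendix.

## 2. THE FLOW MAP AND ITS INDICATOR FUNCTION

### 2.1. The solution along particle paths

Throughout, $n\ge3$ and $C^l$ denotes the Hölder space of bounded functions. For maps of $\mathbb R^n$ we put $|Y|_l:=|Y(0)|+\|\nabla Y\|_{C^{l-1}}$. Fix a closed ball $B$ centered at the origin. The data space $\mathcal D$ consists of all smooth pairs $d=(\rho_0,u_0)$ with $\operatorname{supp}\rho_0\subset B$ and

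$$\|d\|_l:=\|\rho_0\|_{C^l}+|u_0|_l<\infty\quad\text{for all }l.$$

No sign condition on the perturbed densities will be needed.

The flow map starts from $X(a,0)=a$, $X_t(a,0)=u_0(a)$ and solves

$$X_{tt}=kF,\qquad F(a)=\int K\big(X(a)-X(b)\big)\rho_0(b)\,db. \tag{2.1}$$

The counterpart of the indicator function of [8] is $\Gamma:=\det\nabla X$. We call $X$ *admissible* if $\nabla X$ is bounded and $\inf\Gamma>0$. It is then a bi-Lipschitz diffeomorphism, by Hadamard's theorem. Smooth solutions of (1.1)-(1.2) with bounded $\nabla u$ correspond to admissible solutions of (2.1), through

$$\rho\circ X=\rho_0/\Gamma,\qquad (\nabla u)\circ X=\nabla X_t\,(\nabla X)^{-1}. \tag{2.2}$$

Pulling back $\Delta E^i=\nabla\cdot(\rho e_i)$ gives

$$\nabla\cdot q_i=0,\qquad q_i:=\mathbf A\nabla F^i-\rho_0(\nabla X)^{-1}e_i,\qquad \mathbf A:=\Gamma(\nabla X)^{-1}(\nabla X)^{-T}. \tag{2.3}$$

A dot denotes a *variation*, that is, the derivative along a family of solutions of (2.1) in which $\rho_0$ and the Cauchy data at some time may vary. We write

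$$\mathfrak a_l(t):=\|\dot\rho_0\|_{C^l}+|\dot X(t)|_l+|\dot X_t(t)|_l .$$

**Lemma 2.1** (Regularity where $\Gamma$ stays positive). *Let $O'\subset O$ be open sets with $\operatorname{dist}(O',\mathbb R^n\setminus O)>0$. Suppose that $1/\Gamma$, $F$ and $\|\nabla X\|_{C^{1/2}}$ are bounded on $O$ for $t'\le t\le t''$. Then $\nabla X$ and $\nabla F$ are bounded in $C^l(O')$, in terms of these bounds, $t''-t'$, and the norms of order $l+2$ of $\rho_0,X(t'),X_t(t')$. With a constant depending on one more derivative of these data,*

$$\|(\nabla\dot X,\nabla\dot F)\|_{C^l(O')}\lesssim\mathfrak a_{l+2}(t')+\sup_t\big(\|\nabla\dot X\|_{C^{1/2}(O)}+\|\dot F\|_{L^\infty(O)}\big).$$

*Proof.* Suppose that $\nabla X$ is bounded in $C^{i-1/2}$ on an intermediate set, where $i\ge1$. By (2.3) and Schauder's estimate, so are $\nabla F$ and $q$ on a slightly smaller set. Let $\zeta$ be a cutoff supported there, and let $|\mu|=i$.

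Then $\nabla\cdot(\zeta\partial^\mu q)=\nabla\zeta\cdot\partial^\mu q$ has the form $\nabla\cdot g+g_0$, with $g,g_0$ bounded in $C^{1/2}$. Moreover, $\zeta\partial^\mu q=\mathbf A\nabla(\zeta\partial^\mu F)+g_1\nabla(\zeta\partial^\mu X)+g_2$, with $g_1,g_2$ bounded in $C^{1/2}$. Schauder's estimate gives

$$\|\zeta\partial^\mu F\|_{C^{3/2}}\lesssim1+\|\zeta\partial^\mu X\|_{C^{3/2}}.$$

Gronwall's inequality for (2.1) now gains one derivative on $\{\zeta=1\}$, and we iterate. The same argument applies to the variation of (2.3), where every bound is linear in the dotted quantities. □

**Lemma 2.2** (Local existence). *Each $d\in\mathcal D$ has a unique smooth solution on a maximal interval $[0,T(d))$. It continues as long as $|X|_{3/2}$ and $1/\inf\Gamma$ stay bounded. For $l\ge1$, the set $\{T(d)>t\}$ is open in $\|\cdot\|_{l+1}$, and on it $X,X_t,X_{tt}$ depend smoothly on $d$ in the norm $|\cdot|_l$, uniformly on $[0,t]$.*

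*Proof.* Consider $\nabla\cdot(\mathbf A\nabla f)=\nabla\cdot g$. By the Lax-Milgram, Sobolev and Schauder estimates, $g\mapsto f$ is bounded from $L^2\cap C^{l-1/2}$ to $\dot H^1\cap C^{l+1/2}$. A Neumann series shows that this operator depends analytically on $\mathbf A\in C^{l-1/2}$.

By (2.3), $F\in C^{l+1/2}$ is therefore a smooth function of $(\nabla X,\rho_0)\in C^{l-1/2}$, and it is bounded when these norms and $1/\inf\Gamma$ are. Thus (2.1) is a smooth ODE in a Banach space. Its life span is independent of $l$, by Lemma 2.1 with $O=\mathbb R^n$. □

**Lemma 2.3** (Stability of expansion). *Let $\bar X$ solve (2.1) with density $\bar\rho_0$ for $t\ge t'>0$, and let $|\bar X|_2\le Ct$ and $\bar\Gamma\ge ct^n$. If $\|\rho_0-\bar\rho_0\|_{C^1}$ and $|X-\bar X|_2+|X_t-\bar X_t|_2$ are small enough at time $t'$, then $X$ is global, and*

$$\|\rho(t)\|_\infty=O(t^{-n}),\qquad \|t\nabla u(t)-\mathrm{Id}\|_\infty\to0\qquad(t\to\infty). \tag{2.4}$$

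*Proof.* All norms here are $|\cdot|_{3/2}$. By homogeneity, $F[X]=t^{1-n}F[X/t]$. The maps $\bar X/t$ are uniformly admissible. Hence there is $\eta>0$ such that $|X-\bar X|\le2\eta t$ implies that $X/t$ is uniformly admissible and that $|X_{tt}|+|\bar X_{tt}|\le Ct^{1-n}$.

Choose $t''$ with $\int_{t''}^\infty Ct^{1-n}dt<\eta/2$. By continuous dependence, $|X-\bar X|\le\eta t''$ and $|X_t-\bar X_t|\le\eta/2$ at time $t''$. Integration gives $|X-\bar X|\le\eta t$ for all later times. Finally, $X_t$ and $X/t$ converge to the same admissible map, and (2.2) gives (2.4). □

### 2.2. The isotropic flow map

Let $\bar d=(\bar\rho_0,\bar u_0)\in\mathcal D$ be radial, with $\bar\rho_0\ge0$. Write $a=\alpha\omega$ with $\omega\in S$. As in [8], the flow is $\bar X=r(\alpha,t)\omega$, where

$$r_{tt}=ke_0(\alpha)r^{1-n},\qquad e_0(\alpha)=\int_0^\alpha\bar\rho_0s^{n-1}ds,\qquad (r,r_t)|_{t=0}=(\alpha,\bar u_0). \tag{2.5}$$

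Put $\gamma:=r_\alpha$, so that $\bar\Gamma=\gamma\,(r/\alpha)^{n-1}$. The ODE defines $\bar X$ even after $\gamma$ has vanished. We assume that $r>0$ for $\alpha>0$ at the times considered.

**Definition 2.4.** The radial datum $\bar d$ is

* *strictly subcritical* if $\gamma\ge c(1+t)$ on $[0,\infty)^2$ for some $c>0$;
* *nondegenerate critical* if this bound holds outside a compact set, $\gamma\ge0$ everywhere, and $\gamma$ has exactly one zero $(\alpha_*,t_*)$, at which $\alpha_*>0$ and the Hessian of $\gamma$ is positive definite;
* *transversally supercritical* if, on some strip $[0,\infty)\times[0,t_*]$, $\gamma$ is bounded away from zero for large $\alpha$ and has exactly one zero $(\alpha_*,t_*)$, at which $\alpha_*>0$ and $\gamma_t<0$.

To handle the origin, note that $g=r/\alpha$ is an average of $\gamma$ and solves

$$g_{tt}=kg^{1-n}\int_0^1\bar\rho_0(sa)s^{n-1}ds,$$

whose coefficients and data are smooth in $a$. Use this equation for $\alpha\le1$ and (2.5) for $\alpha\ge1$. It follows that all norms $|\partial_t^i\bar X|_l$ are locally bounded in time, in the third case up to a time beyond $t_*$. In these norms $\bar X$ depends smoothly on radial data.

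In the first two cases $g\gtrsim1+t$. Inductively, each spatial derivative $y$ of $g$ or $r$ solves an equation $y_{tt}=O(t^{-n})y+O(t^{1-n})$. Hence $|\bar X|_2\lesssim1+t$, as Lemma 2.3 requires.

Differentiating (2.5) gives

$$\gamma_{tt}+k(n-1)e_0r^{-n}\gamma=f:=k\bar\rho_0\,(\alpha/r)^{n-1}. \tag{2.6}$$

In the critical case $\gamma_{tt}>0$ at the zero, so $k>0$ and $\bar\rho_0(\alpha_*)>0$.

*Remark 2.1* (Relation to the radial threshold). Let $k>0$, $\bar u_0(\alpha)>0$ and $\bar\rho_0(\alpha)>0$. Then $r_t>0$ solves the homogeneous form of (2.6). We can write $\gamma=\gamma^0+\bar u_0'y$, where $y=\bar u_0r_t\int_0^tr_t^{-2}$ grows linearly and $\gamma^0$ solves (2.6) with data $(1,0)$. One has

$$y^2(\gamma^0/y)_t=-1+\int_0^tfy .$$

Suppose that $\int_0^\infty fy>1$, which is automatic for $n=3$ because the integral diverges. Then $-\gamma^0/y$ has a unique, nondegenerate maximum $\Theta(\alpha,\bar u_0)$, and $\bar u_0'>\Theta$ is the radial threshold condition of [8, 14, 21]. Since

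$$\gamma=y\big[(\bar u_0'-\Theta)+(\Theta+\gamma^0/y)\big],$$

the Hessian condition says only that $\bar u_0'-\Theta$ has a nondegenerate zero minimum at $\alpha_*$.

*Remark 2.2* (Nondegenerate critical data exist for every $n\ge3$). Take $\bar\rho_0$ with $e_0\le\alpha^n$, and $\bar u_0=H\alpha$ with $H=2\sqrt k$. Then $r\ge\alpha(1+Ht)$, and the homogeneous solution of (2.6) with data $(1,H)$ is at least $1+Ht/2$. Since $r_t>0$, the Green function of (2.6) is positive, so the datum is strictly subcritical. A tall narrow peak of $\bar\rho_0$ at some $\alpha_1>0$ ensures that $\int_0^\infty fy>1$ near $\alpha_1$.

Now subtract $\lambda\epsilon\psi(s)$ from $\bar u_0$, where $s=(\alpha-\alpha_1)/\epsilon$, $\psi\in C_c^\infty$, and $\psi'$ has a unique nondegenerate maximum. As $\epsilon\to0$, the function $\bar u_0'-\Theta$ tends in $C^2_s$ to a positive constant minus $\lambda\psi'(s)$. For small $\epsilon$ and a suitable $\lambda$ it therefore has a single nondegenerate zero minimum.

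## 3. CRITICAL THRESHOLDS – MULTI-D MODEL WITHOUT SYMMETRY

The subcritical case follows at once from Lemmas 2.2 and 2.3.

**Theorem 3.1** (Global existence of smooth solutions). *If $\bar d$ is strictly subcritical, then every $d\in\mathcal D$ with $\|d-\bar d\|_2$ small enough has a global smooth solution, and (2.4) holds.*

The other two cases rest on the following estimate, whose proof is given in Section 4. Its constants do not depend on a lower bound for $\Gamma$.

**Theorem 3.2** (Uniform regularity of the flow map). *Let $\bar d$ be nondegenerate critical or transversally supercritical. There are an integer $N$, constants $\tau,C>0$, and a $\|\cdot\|_N$-neighborhood $\mathcal U$ of $\bar d$ in $\mathcal D$ such that, for $d\in\mathcal U$ and $0\le t'\le t<\min(T(d),t_*+\tau)$,*

$$|X(t)|_4+|X_t(t)|_4+|X_{tt}(t)|_4\le C, \tag{3.1}$$

*and every variation satisfies*

$$|\dot X(t)|_2+|\dot X_t(t)|_2\le C\,\mathfrak a_N(t'). \tag{3.2}$$

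In particular $\Gamma$, $\Gamma_t$ and $\dot\Gamma$ are uniformly Lipschitz in $(a,t)$. Consider a box

$$Q=\{|\alpha-\alpha_*|\le s_1,\ |t-t_*|\le s_2\},\qquad t^+:=t_*+s_2<t_*+\tau,$$

with $s_1$ small and $s_2$ small depending on $s_1$. Use Lemma 2.2 up to time $t_*-s_2$, and the Lipschitz bounds afterwards. For $d$ near $\bar d$ this gives

$$\Gamma\ge c>0\quad\text{outside }Q,\text{ for }t\le t^+,\ t<T(d). \tag{3.3}$$

If $T(d)\le t^+$, it follows from (3.1) and Lemma 2.2 that $\Gamma$ tends to zero at a point of $Q$.

**Theorem 3.3** (Breakdown of smooth solutions). *Let $\bar d$ be transversally supercritical, with $k$ of either sign. Then $T(d)<\infty$ for all $d$ in a $\|\cdot\|_N$-neighborhood of $\bar d$, and $T(d)\to t_*$ as $d\to\bar d$. If $\bar\rho_0(\alpha_*)>0$, then $\|\rho(t)\|_\infty$ is comparable to $(T(d)-t)^{-1}$.*

*Proof.* The argument for (3.3) also gives $\Gamma_t\le-c$ on $Q$. For any small $\epsilon>0$ and $d$ close enough to $\bar d$, the solution exists at time $t_*-\epsilon$ and $\Gamma(\alpha_*\omega,t_*-\epsilon)\le C\epsilon$. Hence $|T(d)-t_*|\lesssim\epsilon$. The two-sided bound on $\Gamma_t$ makes $\inf\Gamma$ comparable to $T(d)-t$, and (2.2) gives the rate. □

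Now let $\bar d$ be nondegenerate critical. For $p\in\mathcal D$, linearize (2.1) about $\bar X$ in the direction $p$ and define

$$\ell_\omega(p):=\lim_{t\uparrow t_*}\dot\Gamma(\alpha_*\omega,t).$$

The limit exists by (3.2). Given $\eta>0$, the argument for (3.3) shows that if $Q$ is small and $d$ is near $\bar d$, then the variation at $d$ in any direction $p$ satisfies

$$|\dot\Gamma(\alpha\omega,t)-\ell_\omega(p)|\le\eta\|p\|_N\quad\text{on }Q\cap\{t<T(d)\}. \tag{3.4}$$

Fix a radial $d_1\in\mathcal D$ with $\ell_\omega(d_1)\equiv1$. One exists: vary $\bar u_0'(\alpha_*)$ or $\bar\rho_0(\alpha_*)$, keeping $\bar u_0(\alpha_*)$ and $e_0(\alpha_*)$ fixed. If neither variation changed $\gamma(\alpha_*,t_*)=0$, then both fundamental solutions of the homogeneous equation (2.6) would vanish at $t_*$, which is impossible.

We can now state the main result.

**Theorem 3.4** (Critical threshold without symmetry). *Let $n\ge3$ and let $\bar d$ be nondegenerate critical. There are $\lambda_0,M>0$ and a Lipschitz function $\Lambda$ on $\{p\in\mathcal D:\|p\|_N<\lambda_0/M\}$ with the following properties. For $|\lambda|<\lambda_0$, the system (1.1)-(1.2) with data $\bar d+p+\lambda d_1$ has a global smooth solution if and only if*

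$$\lambda>\Lambda(p). \tag{3.5}$$

*In this case (2.4) holds. If (3.5) fails, the density becomes unbounded in finite time, while the flow map obeys (3.1) up to that time. Moreover, $\Lambda(0)=0$ and*

$$\Lambda(p)=-\min_{\omega\in S}\ell_\omega(p)+o(\|p\|_N). \tag{3.6}$$

*Proof.* By (3.4) we can fix $Q$ and a neighborhood of $\bar d$ in which (3.3) holds, $\rho_0>0$ on $Q$, and the variation in the direction $d_1$ satisfies $\dot\Gamma\ge\frac12$ on $Q$. By (3.2) there is $M\ge1$ such that $|\dot\Gamma|\le\frac M2\|p\|_N$ in any direction $p$. We take $\lambda_0$ small and work in the convex set $\|p\|_N<\lambda_0/M$, $|\lambda|<\lambda_0$.

Call $(p,\lambda)$ *good* if its life span exceeds $t^+$. The good set is open. By (3.1) and Lemma 2.2, a limit of good points is good if their indicators have a common positive lower bound on $Q$.

*Step 1: monotonicity.* We claim that

$$(p,\lambda)\text{ good},\quad\lambda'-\lambda\ge M\|p'-p\|_N\quad\Longrightarrow\quad(p',\lambda')\text{ good}. \tag{3.7}$$

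Move along the segment from $(p,\lambda)$ to $(p',\lambda')$. As long as the points are good, $\dot\Gamma\ge0$ on $Q$, so $\min_Q\Gamma$ does not decrease. The initial good part of the segment is thus both open and closed, which proves (3.7).

*Step 2: the threshold.* The point $(0,0)$ is not good. The points $(0,\lambda)$ with $0<\lambda<\lambda_0$ are good. Indeed, (2.5) gives for them the radial indicator $\gamma+\lambda\dot\gamma+O(\lambda^2)$, and $\dot\gamma>0$ near the only zero of $\gamma$.

By (3.7), $(p,\lambda)$ is good for $\lambda>M\|p\|_N$ and is not good for $\lambda\le-M\|p\|_N$. For fixed $p$ the good values form an interval $(\Lambda(p),\lambda_0)$, and (3.7) shows that $\Lambda$ is $M$-Lipschitz. If $\lambda\le\Lambda(p)$, then $\Gamma$ tends to zero at a point of $Q$. There $\rho_0>0$, so the density blows up.

*Step 3: good points are global.* Let $(p,\lambda)$ be good, and choose $\mu$ with $\max(\lambda,M\|p\|_N)<\mu<\lambda_0$. Apart from its initial point, the broken line

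$$(0,0)\to(0,\mu)\to(p,\mu)\to(p,\lambda)$$

consists of good points. Use (2.5) on the first leg, and integrate (3.2) along the other two. This gives

$$|X-\bar X|_2+|X_t-\bar X_t|_2\lesssim\mu+|\lambda|\le2\lambda_0\quad\text{on }[0,t^+]. \tag{3.8}$$

For $t\ge t^+$ the map $\bar X$ is admissible again. By Newton's shell theorem it solves (2.1) there, and it meets the hypotheses of Lemma 2.3. For small $\lambda_0$, that lemma gives global existence and (2.4).

*Step 4: the expansion.* Let $p\ne0$ be small, and take $\mu=2M\|p\|_N$ and $\Lambda(p)<\lambda<\mu$. Given $\eta$, let $Q_\eta\subset Q$ be a box on which (3.4) holds. Integration along the broken line gives

$$\Gamma=\bar\Gamma+\lambda+\ell_\omega(p)+O(\eta\|p\|_N)\quad\text{on }Q_\eta .$$

Now $\bar\Gamma\ge0$, with equality at $(\alpha_*\omega,t_*)$ for every $\omega$. Therefore

$$\min_{Q_\eta}\Gamma=\lambda+\min_\omega\ell_\omega(p)+O(\eta\|p\|_N).$$

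Outside $Q_\eta$, (3.8) keeps $\Gamma$ away from zero when $p$ is small. Since $(p,\Lambda(p))$ is not good, the left side tends to zero as $\lambda\downarrow\Lambda(p)$. This proves (3.6). □

The Lipschitz regularity of the threshold cannot be improved to differentiability.

**Corollary 3.5** (Breakdown caused by asymmetry). *There is $p\in\mathcal D$, with zero average over $O(n)$, such that $\Lambda(\epsilon p)\ge c|\epsilon|$ for some $c>0$ and all small $\epsilon$. Thus $\Lambda$ is not differentiable at $0$. For $0<\lambda\le c|\epsilon|$ the datum $\bar d+\epsilon p+\lambda d_1$ breaks down, although its spherical average has a global solution.*

*Proof.* Take $\varphi\in C_c^\infty(0,\infty)$ with $\varphi(\alpha_*)=0$ and $\varphi'(\alpha_*)=1$. For $t'<t_*$, consider the variation about $\bar X$ with $\dot\rho_0=0$, $\dot X(t')=\varphi(\alpha)\omega_1\omega$ and $\dot X_t(t')=0$. By (3.2),

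$$\dot\Gamma(\alpha_*\omega,t_*)=\big(r(\alpha_*,t_*)/\alpha_*\big)^{n-1}\omega_1+O(t_*-t'),$$

which takes both signs if $t'$ is close to $t_*$.

Solve back to $t=0$ and put $Y=\dot X(0)$. This field and all its derivatives are bounded. Relabeling the particles by their initial positions turns $\dot X$ into $\dot X-Y\cdot\nabla\bar X$, which is the variation in the direction

$$p=\big(-\nabla\cdot(\bar\rho_0Y),\ \dot X_t(0)-Y\cdot\nabla\bar u_0\big).$$

The relabeling changes $\dot\Gamma$ by $-\nabla\cdot(\bar\Gamma Y)$, which vanishes at $(\alpha_*\omega,t_*)$. Hence $\ell_\omega(p)$ takes both signs, and (3.6) applies. The element $-\mathrm{Id}\in O(n)$ sends $p$ to $-p$, so the average of $p$ is zero. □

## 4. UNIFORM REGULARITY OF THE FLOW MAP

This section proves Theorem 3.2.

### 4.1. The fluid as a stack of shells

Choose $I=[\alpha_*-4\epsilon_0,\alpha_*+4\epsilon_0]\subset(0,\infty)$ and a small $\tau_0$ with the following property. For $\alpha\in I$ and $|t-t_*|\le\tau_0$, either $\gamma$ is uniformly convex (the critical case) or $\gamma_t\le-c$ (the supercritical case). Put

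$$O=\{|\alpha-\alpha_*|>\epsilon_0\},\qquad O'=\{|\alpha-\alpha_*|>2\epsilon_0\}.$$

After decreasing $\tau_0$, we have $\bar\Gamma\ge c$ on $O$ at these times. Fix a smooth cutoff $\chi(\alpha)$, supported inside $I$ and equal to $1$ for $|\alpha-\alpha_*|\le3\epsilon_0$.

We shall choose, in this order, a small $\delta$, integers $4\le m<N$, a small $\tau\le\tau_0$, and finally $\mathcal U$. Set $t_0=t_*-\tau$. By Lemma 2.2 we can take $\mathcal U$ so small that $\|d-\bar d\|_N\le1$ and

$$\sum_{i=0}^2|\partial_t^i(X-\bar X)(t_0)|_{N-1}\le\delta/4. \tag{4.1}$$

Our bootstrap hypothesis is that, on $[t_0,t_1]$ with $t_1<\min(T(d),t_*+\tau)$,

$$|X-\bar X|_m+|X_t-\bar X_t|_m+|X_{tt}-\bar X_{tt}|_1\le\delta. \tag{4.2}$$

*All constants below are independent of $\tau$, $t_1$, $d$ and $\inf\Gamma$.*

For $\alpha\in I$, the map $\omega\mapsto\theta=X/|X|$ is a diffeomorphism of $S$ close to the identity. Define $Z=(R,\sigma,U)$, a function of $(\alpha,\theta,t)$, by

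$$X=R\theta,\qquad \sigma\,d\theta=\chi\rho_0\,\alpha^{n-1}d\omega,\qquad U=X_t .$$

Then $Z$ is bounded in $C^{m-1}(I\times S)$. The condition $\Gamma>0$ means that $R_\alpha>0$, so the shells are nested. The angular velocity $v=(U-(U\cdot\theta)\theta)/R$ is $O(\delta)$.

We claim that there is a function $t^\sharp:S\to[t_0,t_1]$, with bounded Lipschitz constant, such that

$$R_\alpha(\alpha,\theta,t)\ge c\,(t-t^\sharp(\theta))^2. \tag{4.3}$$

By (4.2), $R_\alpha$ is $O(\delta)$-close to $\gamma$ in $C^2$ with respect to $(\alpha,\theta,t)$. In the supercritical case $R_\alpha\ge c(t_1-t)$, and we take $t^\sharp=t_1$.

In the critical case $f_\theta:=R_\alpha(\cdot,\theta,\cdot)$ is positive and uniformly convex on $I\times[t_0,t_1]$. Let $x_\theta$ be its minimum point, and let $t^\sharp(\theta)$ be the time coordinate of $x_\theta$. Then (4.3) holds. The variational inequalities for two minimum points give

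$$c|x_\theta-x_{\theta'}|^2\le(\nabla f_{\theta'}-\nabla f_\theta)(x_{\theta'})\cdot(x_\theta-x_{\theta'}),$$

and the Lipschitz bound follows.

Next we split the field. Let

$$\mathcal S_\beta\psi(x)=\int_SK\big(x-R(\beta,\theta')\theta'\big)\psi(\beta,\theta')\,d\theta',\qquad \mathcal E(\alpha,\theta)=\int_I\mathcal S_\beta\sigma\big(R(\alpha,\theta)\theta\big)\,d\beta,$$

and let $G$ be the field of the remaining charge, the push-forward of $(1-\chi)\rho_0$. Thus $E=\int_I\mathcal S_\beta\sigma\,d\beta+G$. With derivatives taken on $S$, the equations become

$$\begin{aligned}R_t+v\cdot\nabla R&=U\cdot\theta,\\ \sigma_t+\nabla\cdot(\sigma v)&=0,\\ U_t+v\cdot\nabla U&=k\mathcal E+kG(R\theta,t).\end{aligned} \tag{4.4}$$

The interaction of two shells is controlled by the next lemma, which is proved in the Appendix. We write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$.

**Lemma 4.1.** *Let $R_0,R_1$ be smooth functions on $S$ with values in a fixed compact subset of $(0,\infty)$, and suppose that $h=R_1-R_0$ never vanishes. Let $\mathcal S$ be the layer operator of the surface $|x|=R_0$. The following bounds are independent of $\min|h|$.*

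*(i) Off the surface, $|\nabla^l\mathcal S\psi|\le C\|\psi\|_{C^{l+1}}$, where $C$ depends on $\|R_0\|_{C^{l+2}}$.*

*(ii) For $l=0,1$, the operator $\psi\mapsto(\nabla^l\mathcal S\psi)(R_1(\theta)\theta)$ has a smooth kernel off the diagonal, and its local symbols satisfy*

$$|\partial_\theta^\mu\partial_\xi^\nu P|\le C\langle\xi\rangle^{l+|\mu|/2-|\nu|}\big(1+|h(\theta)|\langle\xi\rangle\big)^{-2}.$$

*Each constant depends on finitely many derivatives of $R_0$ and $R_1$.*

*(iii) Let $\Omega$ be a rotation field on $S$, and put $D_i=\Omega^iR_1(\theta)\,\theta-\Omega^iR_0(\theta')\,\theta'$. Let $j_0+\dots+j_l=j$ with $j_1,\dots,j_l\ge1$, and let $b=\max_{i\ge0}j_i$. Then*

$$\int_S\nabla^lK(D_0)[D_{j_1},\dots,D_{j_l}]\,\Omega^{j_0}\psi(\theta')\,d\theta'$$

*is bounded in terms of $j$ and the norms of $R_0,R_1,\psi$ in $C^{\lfloor(j+b)/2\rfloor+4}$.*

By (i), $F$ is bounded. Lemma 2.1 and (4.1) then bound $\nabla X$ and $\nabla F$ in $C^{N-3}(O')$. The charge generating $G$ has its labels in $O'$, so

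$$\|\nabla F\|_{C^{N-3}(O')}+\|G\|_{C^{N-3}(\mathbb R^n)}\le C. \tag{4.5}$$

Derivatives across the shells can be recovered from tangential ones. The matrix $\nabla E$ is symmetric with trace $\rho$. It therefore equals $\rho\,\mathbf n\otimes\mathbf n$ plus a linear combination of derivatives of $E$ tangent to the shell, where $\mathbf n$ is the unit normal. Moreover, $\rho\,\mathbf n\cdot\partial_\alpha X$ equals $\rho_0\alpha^{n-1}$ divided by the surface Jacobian of $\omega\mapsto X$. Hence

$$\partial_\alpha F=b_0\,\rho_0+b_1\nabla_\omega F,\qquad\alpha\in I, \tag{4.6}$$

where $b_0,b_1$ are smooth functions of $(a,\nabla X)$ near the radial values. No factor $1/\Gamma$ occurs.

### 4.2. An energy estimate with finite loss

Let $w(\theta,\xi)>0$ be a weight on $T^*S$ which lies between two powers of $\langle\xi\rangle$. Denote by $\Sigma(w)$ the symbols, with values in the bounded operators on $L^2(I)$, such that

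$$\|\partial_\theta^\mu\partial_\xi^\nu P\|\lesssim w\,\langle\xi\rangle^{|\mu|/2-|\nu|}.$$

Let $\Psi(w)$ be the corresponding operators on $S$, and let $\|\cdot\|_{(s)}$ be the norm of $L^2(I;H^s(S))$. We use the following facts.

* $\Psi(w)\Psi(w')\subset\Psi(ww')$. The symbol of a product or adjoint is the product or adjoint of the symbols, up to an error smaller by $\langle\xi\rangle^{-1/2}$.
* Commutation with a smooth vector field on $S$ maps $\Psi(w)$ to $\Psi(w\langle\xi\rangle^{1/2})$.
* Operators in $\Psi(\langle\xi\rangle^e)$ are bounded from $\|\cdot\|_{(s+e)}$ to $\|\cdot\|_{(s)}$.
* If $w\in\Sigma(w)$, then $\mathrm{Op}(w)$ has a parametrix in $\Psi(1/w)$, up to an error of any prescribed order.

These follow term by term from the calculus of type $(1,\frac12)$, which holds for operator-valued symbols on a Hilbert space; see [11, Chapter XVIII] and [20, Chapter II]. Each bound involves only finitely many seminorms.

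We smooth $t^\sharp$ with the heat semigroup of $S$, and set

$$\tilde t(\theta,\xi)=\big(e^{\Delta_S/\langle\xi\rangle}t^\sharp\big)(\theta),\qquad z=(t-\tilde t)\langle\xi\rangle^{1/2},\qquad\kappa=\frac{\langle\xi\rangle^{1/2}}{\langle z\rangle}.$$

Since $t^\sharp$ is Lipschitz, $|\tilde t-t^\sharp|\lesssim\langle\xi\rangle^{-1/2}$, $\nabla_\theta\tilde t\in\Sigma(1)$ and $\nabla_\xi\tilde t\in\Sigma(\langle\xi\rangle^{-3/2})$. Consequently $z\in\Sigma(\langle z\rangle)$, $\kappa\in\Sigma(\kappa)$, and

$$\kappa^{-2}\approx(t-t^\sharp)^2+\langle\xi\rangle^{-1},\qquad1\lesssim\kappa\le\langle\xi\rangle^{1/2}.$$

The variation of (4.4) reads

$$(\partial_t+v\cdot\nabla)\dot Z=\mathcal B\dot Z+\big(0,0,k\dot G(R\theta)\big). \tag{4.7}$$

The local entries of $\mathcal B$ are multiplication operators, except for $\mathcal B_{21}$ and $\mathcal B_{23}$, which are differential operators of order one. The nonlocal part lies in the third row and is $k$ times

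$$\dot{\mathcal E}=\int_I\Big\{\mathcal S_\beta\dot\sigma-\sum_i\partial_i\mathcal S_\beta(\sigma\dot R\,\theta_i')+\dot R(\alpha,\theta)\,\theta\cdot\nabla\mathcal S_\beta\sigma\Big\}\big(R(\alpha,\theta)\theta\big)\,d\beta. \tag{4.8}$$

Differentiation under the integral, here and below, is legitimate because $R_\alpha>0$ for the solution at hand.

By Lemma 4.1(i), the last term of (4.8) is multiplication by a smooth function. To the first two terms we apply Lemma 4.1(ii). By (4.3), the gap between the shells $\alpha$ and $\beta$ satisfies $|h|\ge c|\alpha-\beta|(t-t^\sharp)^2$. Therefore

$$\int_I\frac{d\beta}{(1+|h|\langle\xi\rangle)^2}\lesssim\frac1{1+(t-t^\sharp)^2\langle\xi\rangle}\approx\frac{\kappa^2}{\langle\xi\rangle},$$

and the same bound holds for the integral in $\alpha$. Schur's test at each fixed $(\theta,\xi)$ gives $\mathcal B_{31}\in\Psi(\kappa^2)$ and $\mathcal B_{32}\in\Psi(\kappa^2/\langle\xi\rangle)$. Altogether,

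$$\mathcal B_{ab}\in\Psi(\kappa\,w_b/w_a),\qquad(w_1,w_2,w_3):=(\kappa,\ \kappa/\langle\xi\rangle,\ 1). \tag{4.9}$$

Each seminorm in (4.9) is controlled by finitely many derivatives of $Z$ and $G$. In particular, for $m\ge m_0(n)$, the matrix of symbols $(w_a\mathcal B_{ab}/w_b)$ has norm at most $C_0\kappa$, *with $C_0$ independent of $m$ and $N$*.

**Lemma 4.2.** *Let $Y=(Y_1,Y_2,Y_3)$, with vector-valued blocks, be a smooth solution of $(\partial_t+v\cdot\nabla)Y=\mathcal BY+f$ on $[t',t_1]\subset[t_0,t_1]$. Here $\mathcal B$ is any operator satisfying (4.9) whose weighted matrix of symbols has norm at most $C_0\kappa+C_1$. There is an integer $L$, depending only on $C_0$, such that for every real $s$*

$$\sup_t\|Y\|_{(s)}\le C\Big(\|Y(t')\|_{(s+L)}+\sup_t\|f\|_{(s+L)}\Big).$$

*The number of seminorms of $\mathcal B$ and $v$ on which $C$ depends is determined by $n$, $C_0$ and $s$.*

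*Proof.* Let $A\ge2C_0+6$ be an integer, and put $L=A+2$. Define

$$\Phi=e^{-A\operatorname{arsinh}z},\qquad W=\mathrm{Op}\big(\Phi\,\langle\xi\rangle^{s+L/2}\operatorname{diag}(w_a)\big).$$

Then $\Phi\in\Sigma(\Phi)$ and $\langle\xi\rangle^{-A/2}\lesssim\Phi\lesssim\langle\xi\rangle^{A/2}$. Using a parametrix of $W$, we get

$$\|Y\|_{(s)}^2\lesssim\mathfrak E:=\|WY\|_{(0)}^2+\|Y\|_{(s-1)}^2\lesssim\|Y\|_{(s+L)}^2 .$$

Let $\mathsf H=\partial_t+v\cdot\nabla_\theta-\nabla_\theta(v\cdot\xi)\cdot\nabla_\xi$. Then

$$\mathsf Hz=\langle\xi\rangle^{1/2}(1-v\cdot\nabla_\theta\tilde t)+O(\langle z\rangle).$$

We fix $\delta$ so small that $|v\cdot\nabla_\theta\tilde t|\le\frac12$. This choice does not involve $A$ or $m$. It gives

$$\mathsf H\log\Phi\le-\tfrac A2\kappa+C,\qquad|\mathsf H\log\kappa|\le2\kappa+C,\qquad|\mathsf H\log\langle\xi\rangle|\le C.$$

Apply $W$ to the equation and insert the parametrix. We obtain

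$$(\partial_t+v\cdot\nabla)WY=\mathcal C\,WY+Wf+\mathcal RY,$$

where $\mathcal R$ has order at most $s$ and $\mathcal C\in\Psi(\kappa)$. Modulo $\Sigma(\kappa\langle\xi\rangle^{-1/2})\subset\Sigma(1)$, the symbol of $\mathcal C$ is

$$\mathsf c=\operatorname{diag}\big(\mathsf H\log(\Phi\langle\xi\rangle^{s+L/2}w_a)\big)+(w_a\mathcal B_{ab}/w_b).$$

Its Hermitian part satisfies

$$\operatorname{Re}\mathsf c\le-(\tfrac A2-2-C_0)\kappa+C\le-\kappa+C.$$

Hence $\mathsf b=(C-\operatorname{Re}\mathsf c)^{1/2}$ belongs to $\Sigma(\kappa^{1/2})$, and $\operatorname{Re}\mathcal C=-\mathrm{Op}(\mathsf b)^*\mathrm{Op}(\mathsf b)$ modulo $\Psi(1)$. Thus $\operatorname{Re}\mathcal C$ is bounded above on $L^2$.

The transport term is handled by integration by parts. Since $\mathcal B-v\cdot\nabla$ has order at most one, we also have $\|Y_t\|_{(s-1)}\lesssim\|Y\|_{(s)}+\|f\|_{(s)}$. It follows that $\mathfrak E'\lesssim\mathfrak E+\|f\|_{(s+L)}^2$, and Gronwall's inequality completes the proof. □

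### 4.3. Proof of Theorem 3.2

With $L$ as in Lemma 4.2, put

$$i_0=2(L+n+11),\qquad m=j-i_0/2+5,\qquad N=j+10,$$

where $j>2i_0$ is a large integer. We shall use Lemma 4.2 only with $s=-L$ and $s=n+8$, and with fewer than $i_0$ commutations of $\mathcal B$. The number of derivatives of the coefficients that this requires is independent of $j$. We choose $j$ so large that $m-2$ exceeds both that number and $m_0+n+L+8$.

*Step 1: angular derivatives.* Let $\Omega$ be one of the standard rotation fields on $S$, and let $g_s$ be the rotations that it generates. The system (4.4) is preserved when $Z$ is replaced by

$$Z_s=(R\circ g_s,\ \sigma\circ g_s,\ g_s^{-1}U\circ g_s)$$

and $G$ is replaced by $g_s^{-1}G\circ g_s$. Write $\Omega^iZ=\partial_s^iZ_s|_{s=0}$ and $\mathcal L=\mathcal B-v\cdot\nabla$. By this invariance, the $i$-th $s$-derivative of the linearized operator is the iterated commutator $\mathrm{ad}_\Omega^i\mathcal L$. Differentiating $j$ times in $s$, we get from Faà di Bruno's formula

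$$\partial_t\Omega^jZ=\mathcal L\,\Omega^jZ+\sum_{1\le i<i_0}\binom ji(\mathrm{ad}_\Omega^i\mathcal L)\,\Omega^{j-i}Z+f_\Omega . \tag{4.10}$$

Here $f_\Omega$ collects the terms in which no factor $Z$ carries more than $j-i_0$ of the $s$-derivatives.

The local terms of $f_\Omega$ are bounded by (4.2) and (4.5). The nonlocal terms are $\beta$-integrals of the expressions in Lemma 4.1(iii), with $b\le j-i_0$. They are bounded because $\lfloor(j+b)/2\rfloor+4\le m-1$. Thus $\|f_\Omega\|_{(0)}\le C$.

The sum of $\Omega^{2j}$ over all the rotation fields is elliptic on $S$. Hence

$$\Omega^{j-i}=\sum_{\Omega'}P_{\Omega'}\,\Omega'^{\,j}+P_0,$$

with fixed classical operators $P_{\Omega'}$ of order $-i$ and a smoothing operator $P_0$. These act separately on $R$, $\sigma$ and $U$. For $i\ge1$ the entries of $(\mathrm{ad}^i_\Omega\mathcal B)P_{\Omega'}$ belong to

$$\Psi(\kappa\langle\xi\rangle^{-i/2}w_b/w_a)\subset\Psi(w_b/w_a),$$

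and $\mathrm{ad}^i_\Omega(v\cdot\nabla)P_{\Omega'}$ is block diagonal of order at most zero. The terms containing $P_0$ are bounded in $L^2$.

So the family of all the $\Omega^jZ$ satisfies the hypotheses of Lemma 4.2. The sum in (4.10) affects $C_1$ but not $C_0$. Taking $s=-L$ and using ellipticity again, we conclude that

$$\|Z\|_{(j-L)}\le C. \tag{4.11}$$

*Step 2: the acceleration.* We use the trace inequality

$$\sup_\alpha\|Y(\alpha)\|_{H^{(s+s')/2}}\lesssim\|Y\|_{(s)}+\|\partial_\alpha Y\|_{(s')},\qquad s\ge s'. \tag{4.12}$$

Apply it to $Z$ with $s=j-L$ and $s'=m-2$. Then $(s+s')/2=m+2+n/2$, so $Z(\alpha,\cdot)$ is bounded in $C^{m+2}(S)$, uniformly in $\alpha$.

By Lemma 4.1(i), the derivatives of $\mathcal S_\beta\sigma$ of order at most $m$ are bounded off the shell $\beta$. No other shell meets that one. The chain rule and (4.5) therefore bound $\nabla_\omega^lF$ for $l\le m$ and $\alpha\in I$. Induction on the number of $\alpha$-derivatives in (4.6) bounds all derivatives of $F$ of order at most $m$ there, using only $|X|_m$. Together with (4.5), this gives

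$$|X_{tt}|_m\le C\quad\text{on }[t_0,t_1]. \tag{4.13}$$

*Step 3: variations.* Fix $t'\in[t_0,t_1]$, and put

$$\mathfrak a=\mathfrak a_{N-1}(t'),\qquad\mathfrak b=\mathfrak a+\sup_{[t',t_1]}\big(|\dot X|_2+|\dot X_t|_2\big).$$

In Lagrangian variables, the shell $\beta$ contributes to $\dot F(a)$ the value at $X(a)$ of

$$\dot X(a)\cdot\nabla\mathcal S_\beta\sigma-\sum_i\partial_i\mathcal S_\beta(\sigma\dot X^i),$$

plus the layer field generated by $\dot\rho_0$. By Lemma 4.1(i) these terms are $O(\mathfrak b)$. So is the contribution $\dot X\cdot\nabla G+\dot G$ of the remaining charge. For large $a$, the linear growth of $\dot X$ is offset by the decay of $\nabla K$. Hence $\|\dot F\|_\infty\lesssim\mathfrak b$.

Lemma 2.1 now bounds $\nabla\dot X$ and $\nabla\dot F$ in $C^{N-4}(O')$ by $C\mathfrak b$. The same bound follows for $\dot G$ in $C^{N-4}$.

The variation $\dot Z$ is a linear expression in $\dot X,\nabla\dot X,\dot X_t,\dot\rho_0$, with coefficients bounded in $C^{m-2}$. Thus $\|\dot Z(t')\|_{(n+8+L)}\lesssim\mathfrak a$ and $\|\partial_\alpha\dot Z\|_{(0)}\lesssim\mathfrak b$. Lemma 4.2, applied to (4.7), gives $\|\dot Z\|_{(n+8)}\lesssim\mathfrak b$. By (4.12),

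$$\sup_\alpha\|\dot Z(\alpha,\cdot)\|_{C^4(S)}\lesssim\mathfrak b .$$

By (4.8) and Lemma 4.1(i), $\dot{\mathcal E}$ and its first two angular derivatives are $O(\mathfrak b)$. Returning from $\theta$ to $\omega$ adds the term $\dot\theta\cdot\nabla_\theta(\mathcal E+G(R\theta))$, where $\|\dot\theta\|_{C^2}\lesssim\mathfrak b$. So $\nabla_\omega^l\dot F=O(\mathfrak b)$ for $l\le2$. The variation of (4.6) supplies the remaining derivatives, and we get $|\dot X_{tt}|_2\lesssim\mathfrak b$.

Integration in time gives $\mathfrak b\le2\mathfrak a+C\tau\mathfrak b$. For small $\tau$, therefore,

$$|\dot X|_2+|\dot X_t|_2+|\dot X_{tt}|_2\le C\,\mathfrak a_{N-1}(t')\quad\text{on }[t',t_1]. \tag{4.14}$$

*Step 4: closing the bootstrap.* Translation in time shows that $X_t$ is itself a variation. By (4.1) and (4.14), $|X_{ttt}|_2\le C$. Together with (4.13), this bounds the left side of (4.2) by $\delta/4+C\tau$, which is at most $\delta/2$ for small $\tau$.

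By continuity, (4.2), (4.13) and (4.14) hold up to $\min(T(d),t_*+\tau)$. On $[0,t_0]$ the flow is uniformly admissible, and the ODE of Lemma 2.2 controls both $X$ and its variations. This proves (3.1) and (3.2). □

## 5. APPENDIX

*Proof of Lemma 4.1.* Since $h$ has one sign on the closed manifold $S$, Taylor's formula gives Glaeser's inequality

$$|\nabla h|^2\le2\|\nabla^2h\|_\infty|h|. \tag{5.1}$$

(i) For $l=0$ this is the classical bound for the field of a Lipschitz single layer on a $C^2$ surface.

Away from the origin, $\nabla K$ is symmetric and trace free. So each entry of $\nabla K(x-y)$ is a combination of derivatives of $K(x-y)$ tangent to the surface at $y$, with coefficients that are polynomials in the unit normal. Integration by parts expresses $\nabla\mathcal S\psi$ through layer fields whose densities involve $\psi$, $\nabla\psi$ and two derivatives of $R_0$. Repeating this $l$ times proves (i). The same proof applies to compactly supported densities on any uniformly smooth, uniformly embedded surface patch.

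(ii) Smoothness off the diagonal is clear. Near the diagonal we work in a chart, and at first we treat $h\neq0$ as an independent variable. Put

$$x(\theta)=R_0(\theta)\theta,\qquad D=h\theta+x(\theta)-x(\theta+y),\qquad\Xi=\langle\xi\rangle .$$

The symbol is $P(\theta,\xi,h)=\int\nabla^lK(D)\,\zeta(\theta,y)\,e^{iy\cdot\xi}dy$, where $\zeta$ is a smooth cutoff which includes the Jacobian. We claim that, for every $J$,

$$|\partial_h^i\partial_\theta^\mu\partial_\xi^\nu P|\lesssim\Xi^{e}(1+|h|\Xi)^{-J},\qquad e=l+i-|\nu|. \tag{5.2}$$

We have $|D|\approx|h|+|y|$, and every $\theta$-derivative of $D$ at fixed $y$ is $O(|h|+|y|)$. Hence the derivative in (5.2) equals $\int g\,e^{iy\cdot\xi}dy$, where

$$|\nabla_y^qg|\lesssim(|h|+|y|)^{1-n-e-q}.$$

If $|h|\Xi\ge1$, then $q$ integrations by parts, with $q$ large, give the bound $\Xi^e(|h|\Xi)^{-e-q}$.

If $|h|\Xi<1$, split the integral smoothly at $|y|\approx1/\Xi$. The outer part is $O(\Xi^e)$, by the same integrations by parts. In the inner part put $y=y'/\Xi$. It becomes $\Xi^e$ times a sum of derivatives of layer fields of the patch

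$$y'\mapsto\Xi\big(x(\theta+y'/\Xi)-x(\theta)\big),$$

evaluated at the point $\Xi h\theta$, which lies off the patch. The patch and the densities are smooth uniformly in $\Xi$, so (i) applies. This proves (5.2).

Now substitute $h=h(\theta)$. In the chain rule, each $\partial_h$ costs a factor $\Xi$ and comes with a factor $\partial^{\mu'}h$. If $|\mu'|\ge2$, the cost is at most $C\,\Xi^{|\mu'|/2}$. If $|\mu'|=1$, then (5.1) gives $\Xi|\nabla h|\lesssim\Xi^{1/2}(|h|\Xi)^{1/2}$, and the last factor is absorbed by increasing $J$. This proves (ii).

(iii) Put $\varrho=|h(\theta)|+|\theta-\theta'|\approx|D_0|$. By (5.1), $|D_1|\lesssim\varrho^{1/2}$, and all the $D_i$ that occur are bounded. One derivative of $K$, together with its factor $D_i$, therefore costs at most $\varrho^{-\min(i/2,1)}$. Treating the largest index $b$ separately, we see that the integrand is $O(\varrho^{-n-(j-b)/2})$.

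Only a small fixed neighborhood of $\theta'=\theta$ needs attention, and we localize to it smoothly. Let $q=\lceil(j-b)/2\rceil+3$. In a chart, replace $R_0(\theta')$, each $\Omega^{j_i}R_0(\theta')$ and $\Omega^{j_0}\psi(\theta')$ by its Taylor polynomial of degree $q-1$ at $\theta$. This uses at most $b+q\le\lfloor(j+b)/2\rfloor+4$ derivatives.

By the mean value theorem, the integrand changes by

$$O(\varrho^{\,q-1-n-(j-b)/2})=O(\varrho^{2-n}),$$

which is uniformly integrable on $S$. After the replacement, the integral is a sum of $l$-th derivatives of layer fields. Their patch and densities have bounded derivatives of all orders, and they are evaluated at the point $R_1(\theta)\theta$, which lies off the patch. These terms are bounded by (i). □
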